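\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spn}{span}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Semi-Streaming Matroid Intersection without Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg, Jordan and Svensson showed that weighted matroid intersection has a single-pass semi-streaming algorithm with approximation guarantee $2+\epsilon$. Their analysis of this local ratio algorithm rests on Fleiner's theorem on matroid kernels. We give a short proof from first principles. One exchange step, applied backwards in time, both bounds the optimum from above and constructs the solution.

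The argument does not depend on the number of matroids. It therefore also gives a $(k+\epsilon)$-approximation for the intersection of $k$ matroids, as Garg, Jordan and Svensson conjectured.
\end{abstract}

\section{Introduction}

A semi-streaming algorithm reads its input once, in an order it does not control, and has little more memory than is needed to write down a solution. The standard test problem for this model is maximum matching~\cite{FKM}. Without weights, keeping a maximal matching gives a $2$-approximation, and Assadi, Jiang and Xiang~\cite{AJX} recently proved that no better constant is possible. With weights, the factor $2+\epsilon$ was reached by Paz and Schwartzman~\cite{PS} using the local ratio technique~\cite{BYE}. Ghaffari and Wajc~\cite{GW} then simplified the analysis and reduced the memory.

Garg, Jordan and Svensson~\cite{GJS} obtained the same factor for weighted matroid intersection, where the previous guarantee was $4+\epsilon$~\cite{CS}. Their algorithm selects a set $S$ of elements and assigns a \emph{gain} $g(e)$ to each of them. The analysis shows that the optimum is at most about $2g(S)$, and that $S$ contains a feasible set of weight at least $g(S)$. The second statement is the difficult one. For matchings, a greedy scan of $S$ in reverse order finds such a set, but for matroids this scan can be arbitrarily bad. The proof in~\cite{GJS} instead uses Fleiner's generalization of the stable marriage theorem to matroid kernels~\cite{Fleiner}, together with a lemma on integrals of rank functions.

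Kernels need not exist for three matroids, and the corresponding guarantee for $k\geq 3$ matroids was left as a conjecture in~\cite{GJS}. Huang and Sellier~\cite{HS} confirmed it when all matroids but one are partition matroids. To our knowledge, the general case has remained open. For two matroids there is by now a second route to the factor $2+\epsilon$, namely to apply the weighted-to-unweighted reduction of Dudeja and Grilnberger~\cite{DG} to the greedy algorithm. That reduction relies on Edmonds' theorem on integral dual solutions supported on chains, and its overhead is exponential in $1/\epsilon$.

We show that a reverse scan does work if it carries \emph{one set for each matroid}. The streaming algorithm ends with an independent set in each matroid, and the only trouble is that these sets differ. We make them equal, starting from the last element of the stream:
\begin{quote}
If the current element $e$ lies in all the sets, leave it there. Otherwise take it out of each set containing it, and put in its place a suitable element (if any) of the circuit that $e$ closed when it arrived.
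\end{quote}
Each removal costs at most $g(e)$, and the required bound follows by adding up these costs. The same removal step, repeated until an optimal solution has been emptied, gives the upper bound on the optimum. We need no kernels, duality or rank integrals, and not even the optimality of the greedy algorithm for matroids.

The selection rule and the two inequalities to be proved are those of~\cite{GJS}. We state the rule through the classical step of exchanging the lightest element of a fundamental circuit. This step appears in the memory analysis of~\cite{GJS} and also, for instance, in Terao's auction algorithm~\cite{Terao}. To save memory we use the stacks of~\cite{GJS} and cap their height as in~\cite{GW,HS}. What is new is the backward exchange argument of Section~\ref{sec:analysis}.

\paragraph{Outline.} Section~\ref{sec:prelim} fixes the notation and the model. Section~\ref{sec:lr} analyzes the algorithm with unlimited memory, and Section~\ref{sec:memory} bounds the memory, which completes the proof of the main result (Theorem~\ref{thm:main}). The last two sections contain consequences and are not needed for that proof. Section~\ref{sec:submodular} treats submodular objectives. Section~\ref{sec:more} deduces the conjecture and gives a polynomial running time for any number of matroids.

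\section{Preliminaries}\label{sec:prelim}

\paragraph{Matroids.} We write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\setminus\{e\}$, and $u(X)=\sum_{e\in X}u(e)$ for a function $u$ on elements. A \emph{circuit} of a matroid is a minimal dependent set, and $\spn(X)$ is the set of elements whose addition does not increase the rank of $X$. We use the following basic facts (see~\cite{Schrijver}).
\begin{itemize}
\item If $B$ is independent and $B+e$ is not, then $B+e$ contains a unique circuit $C(B,e)$. It contains $e$, and $B+e-f$ is independent for every $f\in C(B,e)$.
\item If $X$ is independent, then $f\notin\spn(X)$ exactly when $f\notin X$ and $X+f$ is independent.
\item If $Y\subseteq\spn(X)$, then $\spn(Y)\subseteq\spn(X)$.
\end{itemize}

\paragraph{The problem and the model.} The input consists of matroids $M_i=(E,I_i)$ of rank $r_i$, for $i=1,\dots,k$, and weights $w:E\to\mathbb{R}_{\geq0}$. A set is \emph{feasible} if it is independent in all the matroids. We let $S^*$ be a feasible set of maximum weight and put $\OPT=w(S^*)$. The main theorem of~\cite{GJS} concerns $k=2$, and the reader may keep this case in mind throughout.

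The elements arrive one at a time with their weights, and the algorithm may test the independence of sets of elements that it currently holds. It is \emph{semi-streaming} if its memory is near-linear in $r_1+\dots+r_k$. We count stored elements, each of which carries $O(k)$ numbers. An element that is dependent on its own in some matroid can be discarded on arrival, so we assume that there are none.

\section{The Local Ratio Technique with One Set per Matroid}\label{sec:lr}

In this section we ignore the memory restriction. We describe the algorithm, illustrate on an example how a solution will be extracted, and then give the analysis.

\subsection{The Algorithm}

For each matroid $M_i$, Algorithm~\ref{alg:lr} maintains an independent set $B_i$ and a weight function $w_i$. An arriving element $e$ is charged the price $w_i^*(e)$ of making room for it in $B_i$. It is selected if its weight exceeds $\alpha$ times the total price, where $\alpha\geq1$ is a parameter.

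\begin{algorithm}[ht]
\caption{Local ratio for matroid intersection}\label{alg:lr}
\begin{algorithmic}
\REQUIRE A stream of the elements of $E$ and a number $\alpha\geq1$.
\STATE $S\leftarrow\emptyset$, and $B_i\leftarrow\emptyset$ for all $i$
\FOR{element $e$ in the stream}
  \FOR{$i=1,\dots,k$}
    \STATE $R_i\leftarrow\emptyset$ if $B_i+e\in I_i$; otherwise $R_i\leftarrow\{f\}$, where $f\in C_{M_i}(B_i,e)-e$ minimizes $w_i(f)$
    \STATE $w_i^*(e)\leftarrow w_i(R_i)$
  \ENDFOR
  \IF{$w(e)>\alpha\sum_i w_i^*(e)$}
    \STATE $S\leftarrow S+e$ and $g(e)\leftarrow w(e)-\sum_i w_i^*(e)$
    \STATE $w_i(e)\leftarrow w_i^*(e)+g(e)$ and $B_i\leftarrow(B_i\setminus R_i)+e$, for all $i$
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

For $e\notin S$ we put $g(e)=0$ and $w_i(e)=w_i^*(e)$. Thus $w_i(e)=w_i^*(e)+g(e)$ for every element. These numbers are non-negative and never change after $e$ has arrived. Each $B_i$ is at all times an $M_i$-independent subset of $S$, and we have
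\begin{align}
w_i(B_i)&=g(S) &&\text{for every } i,\label{eq:B}\\
\textstyle\sum_i w_i(e)&=w(e)+(k-1)\,g(e) &&\text{for every } e\in S,\label{eq:sum}\\
\textstyle\alpha\sum_i w_i(e)&\geq w(e) &&\text{for every } e\in E.\label{eq:cover}
\end{align}
Indeed, \eqref{eq:B} holds because selecting $e$ raises $w_i(B_i)$ by $w_i(e)-w_i^*(e)=g(e)$, and \eqref{eq:sum} follows from the definition of $g(e)$. Inequality~\eqref{eq:cover} follows from \eqref{eq:sum} if $e\in S$, and from the failed test if $e\notin S$.

\subsection{An Example}

Consider the instance used in~\cite{GJS} to defeat the reverse greedy scan, with concrete numbers. The elements $a,b,c,d$ arrive in this order and have weights $10,11,2,3$. The only circuit of $M_1$ is $\{a,b\}$, and $M_2$ is uniform of rank $2$. With $\alpha=1$, all four elements are selected, with gains $10,1,1,1$. The reverse greedy scan takes $d$ and $c$, whose weight $5$ is far below $g(S)=13$.

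Let us start instead from the final sets $B_1=\{b,c,d\}$ and $B_2=\{a,d\}$. Both contain $d$, so it stays. Only the first contains $c$. As $c$ closed no circuit in $M_1$, we simply drop it. Only the first contains $b$. As $b$ closed the circuit $\{a,b\}$ in $M_1$, we replace it by $a$. Now both sets equal $\{a,d\}$, which has weight $13$.

\subsection{Analysis of Algorithm~\ref{alg:lr}}\label{sec:analysis}

\begin{theorem}\label{thm:lr}
The set $S$ selected by Algorithm~\ref{alg:lr} contains a feasible set $T$ with
\[w(T)\geq g(S)\geq \OPT/(k\alpha).\]
\end{theorem}

The two inequalities are Lemmas~\ref{lem:lower} and~\ref{lem:upper} below. Both come from the following exchange step, which we call \emph{rolling back $e$ in $Z$}.

\begin{lemma}\label{lem:roll}
Let $Z\in I_i$ and $e\in Z$. We can remove $e$ from $Z$ and insert at most one element, which belongs to $S$ and arrived before $e$, so that $Z$ stays in $I_i$ and $w_i(Z)$ drops by at most $g(e)$.
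\end{lemma}

\begin{proof}
Consider $B_i$ at the arrival of $e$. If $B_i+e$ was independent, then $w_i(e)=g(e)$ and we just remove $e$. Otherwise let $C=C_{M_i}(B_i,e)$. Since $C-e$ spans $e$ and $Z-e$ does not, some $f\in C-e$ is not spanned by $Z-e$. Then $f\notin Z-e$, the set $Z-e+f$ is independent, and $w_i(f)\geq w_i^*(e)=w_i(e)-g(e)$.
\end{proof}

Rolling back everything bounds the optimum.

\begin{lemma}\label{lem:upper}
Every $Z\in I_i$ satisfies $w_i(Z)\leq g(S)$. Consequently, $\OPT\leq k\alpha\, g(S)$.
\end{lemma}

\begin{proof}
Repeatedly roll back the latest element of $Z$ until $Z$ is empty. Each element rolled back arrived before the previous one, so none is rolled back twice. The total drop, which equals the initial value of $w_i(Z)$, is therefore at most $g(E)=g(S)$. By~\eqref{eq:cover}, we get $w(S^*)\leq\alpha\sum_i w_i(S^*)\leq k\alpha\,g(S)$.
\end{proof}

Rolling back only where the sets disagree produces the solution. Theorem~\ref{thm:lr} needs the next lemma for $K=S$. In Section~\ref{sec:memory}, $K$ will be the part of $S$ that is kept in memory.

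\begin{lemma}\label{lem:lower}
Every $K\subseteq S$ contains a feasible set $T$ with $w(T)\geq g(K)$.
\end{lemma}

\begin{proof}
Let $Z_i$ initially be the final set $B_i$, and visit the elements $e$ of $S$ from last to first. If $e$ lies in $K$ and in all of $Z_1,\dots,Z_k$, do nothing. Otherwise, roll back $e$ in every $Z_i$ that contains it.

After its visit, $e$ lies in all of the sets or in none. This remains so, because the remaining steps only move elements that arrived before $e$. In the end, all the $Z_i$ are therefore the same set $T\subseteq K$, and $T$ is feasible.

An element of $T$ is never rolled back. An element of $K\setminus T$ was missing from some $Z_i$ at its visit, so it is rolled back at most $k-1$ times. An element of $S\setminus K$ is rolled back at most $k$ times. Since $\sum_i w_i(Z_i)$ starts at $k\,g(S)$ by~\eqref{eq:B}, we obtain
\[
\sum_i w_i(T)\;\geq\;k\,g(S)-(k-1)\,g(K\setminus T)-k\,g(S\setminus K)\;=\;g(K)+(k-1)\,g(T).
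\]
By~\eqref{eq:sum}, the left-hand side equals $w(T)+(k-1)\,g(T)$.
\end{proof}

\section{Bounding the Memory}\label{sec:memory}

The decisions of Algorithm~\ref{alg:lr} depend only on the sets $B_i$ and their weights. As long as we retain these, forgetting other elements of $S$ does not affect the run. By Lemma~\ref{lem:lower}, it remains to keep a small set $K\subseteq S$ that carries most of the gain. Algorithm~\ref{alg:stream} does so with one stack for each element of $B_1$, that element being on top.

\begin{algorithm}[ht]
\caption{Semi-streaming version of Algorithm~\ref{alg:lr}}\label{alg:stream}
\begin{algorithmic}
\REQUIRE A stream of the elements of $E$, a number $\alpha>1$ and an integer $L\geq1$.
\STATE Run Algorithm~\ref{alg:lr}, storing only $B_1,\dots,B_k$ and the set $K$ of elements on the stacks.
\FOR{each element $e$, at the moment it is selected}
\STATE If $R_1=\{f\}$, push $e$ on the stack whose top is $f$; if $R_1=\emptyset$, start a new stack with $e$.
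\STATE If this stack now has more than $L$ elements, delete its bottom element.
\ENDFOR
\RETURN a feasible subset of $K$ of maximum weight
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:stacks}
At the end of Algorithm~\ref{alg:stream}, $g(K)\geq(1-\alpha^{-L})\,g(S)$.
\end{lemma}

\begin{proof}
Picture the stacks with their deleted elements still in place, so that they partition $S$. A bottom element $e$ has $w_1(e)=g(e)$, and if $e$ lies directly on $f$, then $w_1(e)=w_1(f)+g(e)$. Hence $w_1(e)$ is the total gain of $e$ and the elements below it. Moreover, if $e$ lies directly on $f$, the selection test gives $g(e)>(\alpha-1)w_1(f)$, that is, $w_1(e)>\alpha\,w_1(f)$.

Take a stack with top $b$ from which something was deleted. Its highest deleted element is $L$ places below $b$, so its deleted elements have total gain at most $\alpha^{-L}w_1(b)$. Summing over the stacks and using~\eqref{eq:B}, we get $g(S\setminus K)\leq\alpha^{-L}w_1(B_1)=\alpha^{-L}g(S)$.
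\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$, $\alpha=1+\epsilon$ and $L=\lceil\log_{1+\epsilon}(1/\epsilon)\rceil$. Algorithm~\ref{alg:stream} is deterministic, makes one pass, and stores at most $Lr_1+r_2+\dots+r_k$ elements between arrivals. It returns a feasible set $T$ with
\[
\OPT\leq k\cdot\frac{1+\epsilon}{1-\epsilon}\cdot w(T).
\]
In particular, after rescaling $\epsilon$, weighted intersection of two matroids has a semi-streaming algorithm with approximation guarantee $2+\epsilon$, for every $\epsilon>0$.
\end{theorem}

\begin{proof}
There are at most $r_1$ stacks. Each holds at most $L$ elements, and together they contain $B_1$. Each other set $B_i$ has at most $r_i$ elements. Lemmas~\ref{lem:lower}, \ref{lem:stacks} and~\ref{lem:upper}, in this order, give
\[
w(T)\geq g(K)\geq(1-\epsilon)\,g(S)\geq\frac{1-\epsilon}{k(1+\epsilon)}\,\OPT.\qedhere
\]
\end{proof}

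\begin{remark}
For $k=2$ the guarantee is $2(1+2\epsilon+o(\epsilon))$, as in~\cite{GJS}, and the last line of the algorithm is the same as there. It takes polynomial time by Edmonds' algorithm~\cite{Edmonds}, or by Proposition~\ref{prop:poly} if we only ask for the stated guarantee. If $M_1$ is the matroid of smaller rank, we store at most $r_1+r_2+r_1\log_{1+\epsilon}(1/\epsilon)$ elements. The bound proved in~\cite{GJS} is $r_1+r_2+r_1\log_{1+\epsilon}(r_1/\epsilon^3)$, and it is remarked there that the rank can be removed from the logarithm. Note also that $\alpha$ and $L$ do not depend on the ranks, which therefore need not be known.
\end{remark}

\section{Submodular Objectives}\label{sec:submodular}

The submodular results of~\cite{GJS} follow as well, now for every $k$. Apart from the lemmas above, the argument is that of Levin and Wajc~\cite{LW} as adapted in~\cite{GJS}.

Let $F:2^E\to\mathbb{R}_{\geq0}$ be a submodular function given by a value oracle, and let $S^*$ now be a feasible set maximizing $F$. We change Algorithm~\ref{alg:stream} in two ways. First, an arriving element gets the weight $w(e)=F(K+e)-F(K)$ for the current set $K$. Second, an element that passes the test is selected only with probability $q$, independently of the past.

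\begin{theorem}\label{thm:submodular}
Let $0<\delta<1$ and $L=\lceil\log_\alpha(1/\delta)\rceil$.
\begin{enumerate}
\item If $F$ is monotone, then $\alpha=1+1/\sqrt{k}$ and $q=1$ give the guarantee $(\sqrt{k}+1)^2/(1-\delta)$.
\item For general $F$, the choice $\alpha=1+\sqrt{k+1}/k$ and $q=1/(k\alpha+1)$ gives the guarantee $(\sqrt{k+1}+1)^2/(1-\delta)$ in expectation.
\end{enumerate}
\end{theorem}

For $k=2$, the two numerators are the constants $3+2\sqrt2$ and $4+2\sqrt3$ of~\cite{GJS}.

\begin{proof}
The reason for rejecting an element was used only in~\eqref{eq:cover}. So Lemmas~\ref{lem:lower} and~\ref{lem:stacks} and the first claim of Lemma~\ref{lem:upper} hold for every outcome of the random choices. When $e$ arrives, $K$ contains all earlier elements of the output $T$ and consists of earlier elements of $S$. Submodularity thus yields
\[
F(T)\geq F(\emptyset)+w(T)\geq F(\emptyset)+(1-\delta)\,g(S),
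\qquad
F(S\cup S^*)\leq F(\emptyset)+w(S)+w(S^*\setminus S).
\]
The selection test gives $w(S)\leq\frac{\alpha}{\alpha-1}\,g(S)$. In place of~\eqref{eq:cover}, we claim that
\[
\E\big[w(e)\mathbf{1}_{e\notin S}\big]\leq\alpha\,\E\Big[\sum_i w_i(e)\Big]\qquad\text{for every } e\in E.
\]
Condition on the run before $e$, and put $\sigma=\sum_i w_i^*(e)$. The claim is immediate if $e$ fails the test or if $q=1$. Otherwise $qk\leq1$, and the right-hand side is $\alpha\big(\sigma+qk(w(e)-\sigma)\big)\geq\alpha qk\,w(e)=(1-q)\,w(e)$, which is the left-hand side.

Summing the claim over $S^*$ and applying Lemma~\ref{lem:upper} gives $\E[w(S^*\setminus S)]\leq k\alpha\,\E[g(S)]$. With $c=k\alpha+\frac{\alpha}{\alpha-1}$, we conclude that
\[
\E[F(S\cup S^*)]\leq F(\emptyset)+c\,\E[g(S)]\leq\frac{c}{1-\delta}\,\E[F(T)].
\]
In the first case, $F(S\cup S^*)\geq F(S^*)$ and $c=(\sqrt k+1)^2$. In the second case we use~\cite[Lemma~2.2]{BFNS}: if $h$ is non-negative and submodular, and a random set $R$ contains each element with probability at most $q$, then $\E[h(R)]\geq(1-q)h(\emptyset)$. Taking $h(X)=F(X\cup S^*)$ and $R=S$ gives $\E[F(S\cup S^*)]\geq(1-q)F(S^*)$, and $c/(1-q)=(\sqrt{k+1}+1)^2$.
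\end{proof}

\section{Consequences for More than Two Matroids}\label{sec:more}

The conjecture in~\cite{GJS} is about the set selected by their algorithm, which defines the prices through spans instead of circuits. We check that the two definitions agree.

\begin{lemma}\label{lem:same}
Let $S_\theta$ be the set of elements $f\in S$ that arrived before $e$ and have $w_i(f)\geq\theta$. Then
\[
w_i^*(e)=\max\big(\{0\}\cup\{\theta: e\in\spn_{M_i}(S_\theta)\}\big).
\]
\end{lemma}

\begin{proof}
Consider $B_i$ at the arrival of $e$. By~\eqref{eq:B} and Lemma~\ref{lem:upper}, applied to the stream before $e$, it has maximum $w_i$-weight among the independent sets of earlier elements. Let $\theta>0$. Then $B_i\cap S_\theta$ spans $S_\theta$, since an element of $S_\theta$ outside this span could be added to $B_i$ or exchanged for a lighter element. So $S_\theta$ spans $e$ if and only if $B_i\cap S_\theta$ does. This happens exactly when $B_i+e$ is dependent and $C_{M_i}(B_i,e)-e\subseteq S_\theta$, that is, when $\theta\leq w_i^*(e)$.
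\end{proof}

This formula is the definition of $w_i^*(e)$ in~\cite{GJS}. With $\alpha=1$, Algorithm~\ref{alg:lr} thus selects the same set as their algorithm, and Theorem~\ref{thm:lr} proves their conjecture.

\begin{corollary}
For any $k$ matroids, the set selected by the local ratio algorithm of~\cite{GJS} contains a $k$-approximate solution.
\end{corollary}

Finally, for $k\geq3$ it is NP-hard in general to find a feasible set of maximum weight, as the last line of Algorithm~\ref{alg:stream} asks. The analysis only needs a set of weight at least $g(K)$. The proof of Lemma~\ref{lem:lower} constructs one, but may pass through deleted elements. We avoid them by replaying $K$.

\begin{proposition}\label{prop:poly}
Given $K\subseteq S$ with its arrival order and gains, a feasible set $T\subseteq K$ with $w(T)\geq g(K)$ can be found in time polynomial in $k$ and $|K|$.
\end{proposition}

\begin{proof}
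Run Algorithm~\ref{alg:lr} with $\alpha=1$ on the elements of $K$ in their original order, and mark the quantities of this run with a bar. When $e$ arrives, give it the input weight $\bar w(e)=g(e)+\sum_i\bar w_i^*(e)$. Then $e$ is selected and its gain is again $g(e)$.

We show by induction that $\bar w_i^*(e)\leq w_i^*(e)$, and hence $\bar w_i(e)\leq w_i(e)$. If $\bar w_i^*(e)=\theta>0$, then $e$ is spanned in $M_i$ by earlier elements $f\in K$ with $w_i(f)\geq\bar w_i(f)\geq\theta$. Lemma~\ref{lem:same} then gives $w_i^*(e)\geq\theta$, as required. It follows that $\bar w\leq w$ on $K$.

All elements of the second run are in memory, so we can carry out the proof of Lemma~\ref{lem:lower} for it, finding each rollback by trying all earlier elements. The resulting set satisfies $w(T)\geq\bar w(T)\geq g(K)$.
\end{proof}

\end{document}
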